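\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\VCyc}{{\mathcal{V}\mathcal{C}\mathrm{yc}}}
\newcommand{\CAT}{{\operatorname{CAT}}}
\newcommand{\e}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{mtheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{summary*}{Summary}

\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
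\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Unparametrized geodesics for $\CAT(0)$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels and L\"uck that
$\CAT(0)$-groups are transfer reducible over the family of virtually cyclic
subgroups. In place of a flow space we use the space of unparametrized
geodesics, where a single greedy construction yields all the covers that are
needed. The proof uses no boundary at infinity and no analysis of periodic
orbits.
\end{abstract}

\maketitle

\section*{Introduction}

Transfer reducibility is the geometric condition through which Bartels and
L\"uck~\cite{BL-Borel} approach the Farrell--Jones Conjecture for hyperbolic
groups and $\CAT(0)$-groups. It asks for long equivariant covers of bounded
dimension, see Definition~\ref{def:tr}. A group is called a
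\emph{$\CAT(0)$-group} if it acts properly, cocompactly and isometrically on
some $\CAT(0)$-space $X$ of finite covering dimension. The purpose of this
paper is to give a short proof of the main result of~\cite{BL-flow}.

\begin{mtheorem*}[Bartels--L\"uck]
  If $G$ is a $\CAT(0)$-group, then $G$ is transfer reducible over the family
  $\VCyc$ of virtually cyclic subgroups.
\end{mtheorem*}

Our proof gives the bound $N = 20\dim X+9$ in Definition~\ref{def:tr}. As
in~\cite{BL-flow}, the covers consist of finitely many $G$-orbits of sets.

The proof in~\cite{BL-flow} builds a flow space of parametrized generalized
geodesics and studies its topology and dynamics. It covers the orbits of large
period by the long thin covers of~\cite{BLR}, and the orbits of small period by
a study of the axes of hyperbolic isometries. The simplest proof known to us
results from work of Kasprowski and R\"uping~\cite{KR-covers,KR-revisited}.
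They construct long thin covers by a packing argument, whose idea they credit
to Bartels and Sauer. Their proof still needs the flow space, the flow estimates
and flow boxes, and it treats orbits of small period separately.

The earlier work closest to ours is~\cite{Bartels-coarse}. There Bartels runs
the packing argument without a flow and applies it to pairs of boundary points
of hyperbolic and relatively hyperbolic groups. A line in a $\CAT(0)$-space is
not even coarsely determined by its endpoints. Our observation is that one can
use the geodesics themselves, regarded as subsets of $X$ and topologized by
their distance functions in the manner of Wijsman~\cite{Wijsman}. The group
does not act properly on this space, but lines have virtually cyclic
stabilizers, and this is all that the packing argument needs. Axes thus play
no special role. Sliding along a geodesic does not change the geodesic, so the
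flow estimates reduce to one convergence statement. We have not found this
route in the literature, although spaces of lines occur in the construction of
classifying spaces for $\VCyc$ in~\cite{Farley}.

In Section~\ref{sec:geodesics} we define the space of geodesics and bound the
dimension of the compact part of it that we need. In Section~\ref{sec:covers}
we construct long covers. The method of that section is the one
of~\cite[Section~1]{Bartels-coarse}; we give a full proof, which compactness
makes short. In Section~\ref{sec:action} we examine a homotopy action on large
balls. This action is taken from~\cite[Section~3]{BL-flow} and goes back to the
focal transfer of Farrell and Jones~\cite{FJ}. In Section~\ref{sec:proof} we
prove the Main Theorem by pulling the cover back along two maps. One of them
views a long segment from a point that is far from its end, yet close to it
relative to the length of the segment; this corresponds to the choice of flow
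time in~\cite{BL-flow}. Beyond the standard facts listed next, we use no result
from these papers.

\subsection*{Conventions}
A collection of sets has \emph{dimension} at most $N$ if no point lies in more
than $N+1$ of its members. The dimension of a space is its covering dimension,
and $\dim\emptyset=-1$. We use the following classical facts about separable
metrizable spaces, see~\cite[1.1.2, 1.5.3, 1.5.13, 1.5.16, 1.7.7]{Engelking}.
\begin{itemize}
\item[(D1)] Dimension does not increase on passing to a subspace, and
  $\dim(Y\times Y)\le 2\dim Y$ for $Y\neq\emptyset$.
\item[(D2)] A countable union of closed subspaces of dimension $\le m$ has
  dimension $\le m$.
\item[(D3)] If $Y\subseteq Z$ and $\dim Y\le m$, where $m\geq 0$, then every
  point of $Z$ has arbitrarily small open neighborhoods $V$ in $Z$ with
  $\dim(Y\cap\partial V)\le m-1$.
\end{itemize}

In a $\CAT(0)$-space, $[x,y]$ is the unique geodesic segment from $x$ to $y$,
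and $[x,y]_t$ is its point at distance $t\cdot d(x,y)$ from $x$. The metric is
convex:
\begin{equation}\label{eq:convex}
  d\bigl([x,y]_t,[x',y']_t\bigr)\le (1-t)\,d(x,x')+t\,d(y,y')
  \qquad\text{for } t\in[0,1].
\end{equation}
In particular the closed balls $\oB_r(x)$ are convex, and the Hausdorff distance
between $[x,y]$ and $[x',y']$ is at most $\max\{d(x,x'),d(y,y')\}$. The nearest
point projection onto a non-empty complete convex subset is well defined and
$1$-Lipschitz. See~\cite[II.2.2, II.2.4]{BH}.

A space with a proper cocompact isometric action is locally compact (see for
instance~\cite[Section~2]{KR-covers}), and therefore complete by cocompactness.
If it is geodesic, its closed balls are compact by the Hopf--Rinow
theorem~\cite[I.3.7]{BH}. Thus the following describes an arbitrary
$\CAT(0)$-group.

\begin{convention}\label{conv}
  For the whole paper we fix
  \begin{itemize}
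  \item a $\CAT(0)$-space $(X,d)$ with compact closed balls and
    $n:=\dim X<\infty$;
  \item a group $G$ acting properly and isometrically on $X$;
  \item a point $o\in X$ and a number $D>0$ with $G\cdot\oB_D(o)=X$.
  \end{itemize}
  We put $\|g\|:=d(o,go)=\|g^{-1}\|$. The sets $\{g\in G\mid \|g\|\le r\}$ are
  finite, so $G$ is countable.
\end{convention}

\subsection*{Homotopy actions and transfer reducibility}
We restate Definitions~0.1--0.4 of~\cite{BL-flow}. The letter $S$ always
denotes a finite subset of $G$ that contains the unit $e$. For a space $B$, the
group $G$ acts on $G\times B$ by left multiplication on the first factor.

\begin{definition}[Homotopy $S$-action]
  A \emph{homotopy $S$-action} $(\varphi,H)$ on a space $B$ is given by
  continuous maps $\varphi_s\colon B\to B$ for $s\in S$, together with a
  homotopy $H_{r,s}$ from $\varphi_r\circ\varphi_s$ to $\varphi_{rs}$ whenever
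  $r,s,rs\in S$. It is required that $\varphi_e$ and all $H_{e,e}(-,t)$ are
  the identity.

  A \emph{move} takes $(g,x)\in G\times B$ to
  $\bigl(g(rs)^{-1},H_{r,s}(x,t)\bigr)$, where $r,s,rs\in S$ and $t\in[0,1]$.
  Two points of $G\times B$ are \emph{adjacent} if each can be taken to the same
  point by a move. Let $S^m_{\varphi,H}(\omega)$ be the set of all $\omega_m$
  for which there is a sequence $\omega=\omega_0,\omega_1,\dots,\omega_m$ whose
  consecutive terms are adjacent. A collection of subsets of $G\times B$ is
  \emph{$S$-long} if each set $S^{|S|}_{\varphi,H}(\omega)$ lies in one of its
  members.
\end{definition}

Note that $\omega\in S^m_{\varphi,H}(\omega)$, so an $S$-long collection is a
cover, and that $S^m_{\varphi,H}(g\omega)=gS^m_{\varphi,H}(\omega)$.

\begin{definition}[Controlled domination]
  A metric space $B$ is \emph{controlled $N$-dominated} if, for each $\e>0$,
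  the identity of $B$ is homotopic to a map that factors through a finite
  $CW$-complex of dimension $\le N$, by a homotopy whose tracks have diameter
  $\le\e$.
\end{definition}

\begin{definition}[Open $\calf$-cover]
  Let $\calf$ be a family of subgroups of $G$, that is, a set of subgroups
  closed under conjugation and passage to subgroups. A subset $U$ of a
  $G$-space is an \emph{$\calf$-subset} if $gU\cap U\ne\emptyset$ implies
  $gU=U$, and the stabilizer of $U$ belongs to $\calf$. An \emph{open
  $\calf$-cover} is a $G$-invariant cover by open $\calf$-subsets.
\end{definition}

\begin{definition}[Transfer reducible]\label{def:tr}
  The group $G$ is \emph{transfer reducible} over $\calf$ if there is $N$ such
  that for each $S$ one can find
  \begin{itemize}
  \item a compact contractible metric space $B$ that is controlled
    $N$-dominated;
  \item a homotopy $S$-action on $B$;
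  \item an $S$-long open $\calf$-cover of $G\times B$ of dimension at most $N$.
  \end{itemize}
\end{definition}

\section{The space of geodesics}\label{sec:geodesics}

\begin{summary*}
  We topologize the set $Z$ of segments and lines in $X$. The points and lines
  that meet $\oB_D(o)$ have virtually cyclic stabilizers and form a compact
  subspace of dimension at most $2n$ (Proposition~\ref{prop:K}).
\end{summary*}

\begin{definition}
  A \emph{line} is the image of an isometric embedding $\IR\to X$. Let $Z$ be
  the set of all subsets of $X$ that are lines or segments, including the points
  $\{x\}=[x,x]$. Give $Z$ the coarsest topology for which the functions
  $\sigma\mapsto d(q,\sigma)$, $q\in X$, are continuous. Let $K\subseteq Z$
  consist of the points and the lines that meet $\oB_D(o)$.
\end{definition}

The functions $d(-,\sigma)$ are $1$-Lipschitz and determine $\sigma$. Evaluating
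them on a countable dense subset of $X$ therefore embeds $Z$ in $\IR^\IN$, so $Z$
is separable and metrizable. The group $G$ acts on $Z$ by homeomorphisms. The map
$X\times X\to Z$, $(x,y)\mapsto[x,y]$, is continuous by~\eqref{eq:convex}.

\begin{lemma}\label{lem:limit}
  Let $c_k\colon I_k\to X$ be isometric embeddings of compact intervals or of
  $\IR$, such that each bounded interval lies in almost all $I_k$. If $c_k$
  converges to $c\colon\IR\to X$ uniformly on bounded intervals, then
  $c_k(I_k)\to c(\IR)$ in $Z$.
\end{lemma}

\begin{proof}
  Fix $q\in X$. If $c_k(t)$ is the point of $c_k(I_k)$ nearest to $q$, then
  $|t|\le 2d(q,c_k(0))$, and similarly for $c$. So for large $k$ all distances
  in question are minima over one bounded interval, on which the convergence is
  uniform.
\end{proof}

\begin{proposition}\label{prop:K}
  \begin{enumerate}
  \item\label{K:stab} The stabilizer $G_z$ of any $z\in K$ is virtually cyclic.
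  \item\label{K:dim} The space $K$ is compact, and $\dim K\le 2n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \ref{K:stab} Stabilizers of points are finite. If $z$ is a line, then $G_z$
  acts properly and isometrically on $z\cong\IR$. The kernel of this action is
  finite, and the image is a discrete group of isometries of $\IR$, hence cyclic
  or infinite dihedral.

  \ref{K:dim} The points in $K$ form a copy of $\oB_D(o)$, which is compact of
  dimension $\le n$. To treat the lines, let $P$ be the space of isometric
  embeddings $c\colon\IR\to X$ with $d(o,c(0))=d(o,c(\IR))\le D$. It is compact
  for the topology of uniform convergence on bounded intervals, by the
  Arzel\`a--Ascoli theorem. This topology is induced by the metric
  $\sup_t e^{-|t|}d(c(t),c'(t))$.

  We claim that $\dim P\le 2n$. Define $\ev_r\colon P\to X\times X$ by
  $\ev_r(c):=(c(-r),c(r))$. Two elements of one fiber agree on $[-r,r]$, so the
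  diameters of the fibers tend to $0$ uniformly as $r\to\infty$. Given an open
  cover of $P$, choose $r$ so that each fiber lies in a member. Since $\ev_r$ is a
  closed map, $\ev_r(P)$ is covered by open sets whose preimages lie in members.
  By (D1) this cover of $\ev_r(P)$ has an open refinement of dimension $\le 2n$.
  Pulling it back to $P$ proves the claim.

  The map $\im\colon P\to Z$, $c\mapsto c(\IR)$, is continuous by
  Lemma~\ref{lem:limit}, and its image is the set of lines in $K$. Hence $K$ is
  compact. As nearest points are unique, this map identifies $c$ only with its
  reverse $t\mapsto c(-t)$. Since $d(c(1),c(-1))=2$, it is injective, and so an
  embedding, on each compact set $\{c\in P\mid c(1)\in\oB_{1/2}(x)\}$. Finitely
  many such sets cover $P$, and (D1) and (D2) give $\dim K\le 2n$.
\end{proof}

\section{Long covers for pointed geodesics}\label{sec:covers}

\begin{summary*}
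  We construct a collection of bounded dimension in the space of pointed
  geodesics whose members allow the point to travel a prescribed distance along
  the geodesic (Theorem~\ref{thm:cover}). It comes from a greedy choice of well
  separated markers along the geodesics.
\end{summary*}

Let $T:=\{(\sigma,p)\in Z\times X\mid p\in\sigma\}$, with the diagonal
$G$-action.

\begin{theorem}\label{thm:cover}
  For every $\lambda>0$ there is a $G$-invariant collection $\calw$ of open
  $\VCyc$-subsets of $T$, with $G\backslash\calw$ finite, such that
  \begin{enumerate}
  \item\label{cover:dim} each point of $T$ lies in at most $10n+5$ members of
    $\calw$;
  \item\label{cover:long} for each $z\in K$ there are $W\in\calw$ and a
    neighborhood $V$ of $z$ in $Z$ with
    \[
      \{(\sigma,p)\in T\mid \sigma\in V,\ d(o,p)\le\lambda\}\subseteq W.
    \]
  \end{enumerate}
\end{theorem}

In the following lemma, think of $\sigma\in gM_i$ as saying that $\sigma$
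carries a marker of type $i$ near $go$.

\begin{lemma}\label{lem:markers}
  Let $\alpha>0$, and let $L\subseteq K$ be compact with $\dim L\le m$. Then
  there are a finite set $I$, colored with at most $m+1$ colors, and for
  $i\in I$ open sets $M_i\subseteq Z$ and elements $z_i\in L$, such that
  \begin{enumerate}
  \item\label{m:near} $d(o,\sigma)<D+1$ for all $\sigma\in M_i$;
  \item\label{m:self} if $\|g\|\le4\alpha$ and $M_i\cap gM_i\ne\emptyset$, then
    $gz_i=z_i$;
  \item\label{m:sep} if $\|g\|\le\alpha$ and $i\ne j$ have the same color, then
    $M_i\cap gM_j=\emptyset$;
  \item\label{m:cover} the sets $gM_i$ with $i\in I$ and $\|g\|\le\alpha$ cover
    $L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $m$. For $m=-1$ take $I=\emptyset$. Let $m\ge0$ and put
  $Y:=G\cdot L$. Then $\dim Y\le m$ by (D2).

  Only finitely many $g$ satisfy $\|g\|\le4\alpha$, and $Z$ is Hausdorff. So
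  every sufficiently small neighborhood of a given $z\in L$ has
  properties~\ref{m:near} and~\ref{m:self}, with $z$ in place of $z_i$. By (D3)
  and compactness we can cover $L$ by open neighborhoods $V_1,\dots,V_l$ of
  elements $z_1,\dots,z_l\in L$ that have these two properties and satisfy
  $\dim(Y\cap\partial V_i)\le m-1$. Define open sets recursively by
  \[
    M_i:=V_i\setminus\bigcup_{j<i,\ \|g\|\le\alpha}g\overline{M_j},
  \]
  and give $1,\dots,l$ the same color. Then~\ref{m:near}, \ref{m:self}
  and~\ref{m:sep} hold. It remains to cover the compact set
  \[
    L':=L\setminus\bigcup_{i\le l,\ \|g\|\le\alpha}gM_i .
  \]

  Let $\Delta:=G\cdot(\partial V_1\cup\dots\cup\partial V_l)$. Induction on $i$
  shows $\partial M_i\subseteq\Delta$. If $z\in L'$, choose $i$ with $z\in V_i$.
  Since $z\notin M_i$, we have $z\in g\overline{M_j}$ for some $j<i$ and
  $\|g\|\le\alpha$. Since also $z\notin gM_j$, we get
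  $z\in g\,\partial M_j\subseteq\Delta$. Therefore
  \[
    L'\subseteq Y\cap\Delta=\bigcup_{g\in G,\ i\le l}g(Y\cap\partial V_i),
  \]
  and $\dim L'\le m-1$ by (D1) and (D2). Now apply the induction hypothesis to
  $L'$, using the other $m$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Put $\alpha:=\lambda+10(D+1)$. Apply Lemma~\ref{lem:markers} to $L=K$; by
  Proposition~\ref{prop:K}, $2n+1$ colors suffice. For $i\in I$ and a coset
  $A\in G/G_{z_i}$ put
  \[
    W(i,A):=\bigcup_{g\in A}
      \{(\sigma,p)\in T\mid \sigma\in gM_i,\ d(go,p)<2\alpha\}.
  \]
  We call $g$ a \emph{witness} for the points of the corresponding set in this
  union. Let $\calw$ consist of the non-empty sets $W(i,A)$. They are open and
  satisfy $hW(i,A)=W(i,hA)$. So $\calw$ is $G$-invariant with finitely many
  orbits.

  Suppose that $(\sigma,p)\in W(i,A)\cap W(j,A')$, with witnesses $g$ and $g'$.
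  Then
  \begin{equation}\label{eq:witness}
    M_i\cap g^{-1}g'M_j\ne\emptyset
    \qquad\text{and}\qquad
    \|g^{-1}g'\|=d(go,g'o)<4\alpha .
  \end{equation}
  If $i=j$, then $A=A'$ by Lemma~\ref{lem:markers}\,\ref{m:self}. Thus for fixed
  $i$ the sets $W(i,A)$ are pairwise disjoint. Each member of $\calw$ is therefore
  equal to or disjoint from each of its translates, and its stabilizer is
  conjugate to some $G_{z_i}$. By Proposition~\ref{prop:K}\,\ref{K:stab} it is a
  $\VCyc$-subset.

  \ref{cover:dim} Fix $(\sigma,p)\in T$ and a color. Choose one witness $g$ for
  each set $W(i,A)$ of this color that contains $(\sigma,p)$. These sets have
  distinct indices $i$, so by~\eqref{eq:witness} and
  Lemma~\ref{lem:markers}\,\ref{m:sep} the points $go$ have pairwise distances
  $>\alpha$. By Lemma~\ref{lem:markers}\,\ref{m:near} each of them is within
  $D+1$ of $\sigma$. Their nearest points on $\sigma$ hence have pairwise distances
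  $>\alpha-2(D+1)\geq 4\alpha/5$. These nearest points lie within $2\alpha$ of $p$,
  so in an interval of length at most $4\alpha$, and there are at most five of
  them. Summing over the colors gives the bound $5(2n+1)$.

  \ref{cover:long} By Lemma~\ref{lem:markers}\,\ref{m:cover} we have $z\in gM_i$
  for some $i$ and $\|g\|\le\alpha$. If $d(o,p)\le\lambda$, then
  $d(go,p)<2\alpha$. So we can take $V:=gM_i$ and $W:=W(i,gG_{z_i})$.
\end{proof}

\section{The homotopy action on a ball}\label{sec:action}

\begin{summary*}
  A point $(g,x)\in G\times\oB_R(o)$ determines the segment $[go,gx]$. The
  homotopy action changes this segment by boundedly many elementary steps and
  fixes its end unless its length is almost $R$ (Proposition~\ref{prop:steps}).
  Such steps do not affect suitable limits in $Z$
  (Proposition~\ref{prop:stable}).
\end{summary*}

\subsection{Moves and steps}
Fix $S$ and $R>0$. Let $\rho_a\colon X\to\oB_R(a)$ be the nearest point
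projection. It fixes the ball and sends a point $y$ outside it to the point of
$[a,y]$ at distance $R$ from $a$. We have $g\rho_a(y)=\rho_{ga}(gy)$.

\begin{definition}[{\cite[Section~3]{BL-flow}}]\label{def:action}
  The homotopy $S$-action $(\varphi,H)$ on $\oB_R(o)$ is given by
  \[
    \varphi_s(x):=\rho_o(sx),\qquad
    H_{r,s}(x,t):=\rho_o\bigl(r\cdot[\rho_o(sx),sx]_t\bigr).
  \]
\end{definition}

These maps are continuous, $H_{r,s}$ begins at $\varphi_r\circ\varphi_s$ and
ends at $\varphi_{rs}$, and $H_{e,e}(x,t)=x=\varphi_e(x)$. We will use the
following constants, which do not depend on $R$:
\begin{equation}\label{eq:constants}
  \beta:=2\max_{s\in S}\|s\|,\qquad C:=8|S|\beta .
\end{equation}

\begin{definition}
  Two pairs $(a,y),(a',y')\in X\times X$ \emph{differ by a step} if
  \begin{enumerate}
  \item\label{step:a} $y=y'$ and $d(a,a')\le\beta$, or
  \item\label{step:y} $a=a'$, $d(y,y')\le\beta$, and one of $[a,y]$, $[a,y']$
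    contains the other.
  \end{enumerate}
  This relation is symmetric.
\end{definition}

\begin{proposition}\label{prop:steps}
  Let $(g,x)\in G\times\oB_R(o)$ and $(g',x')\in S^{|S|}_{\varphi,H}(g,x)$.
  \begin{enumerate}
  \item\label{steps:chain} The pairs $(go,gx)$ and $(g'o,g'x')$ are joined by
    $8|S|$ steps. In particular $d(go,g'o)\le C$ and $d(gx,g'x')\le C$.
  \item\label{steps:short} If $d(o,x)<R-C$, then $g'x'=gx$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Consider first a single move, from $(g,x)$ to
  $\bigl(g(rs)^{-1},H_{r,s}(x,t)\bigr)$. Put
  \begin{align*}
    a_0&:=go, & a_1&:=gs^{-1}o, & a_2&:=g(rs)^{-1}o,\\
    y_0&:=gx, & y_1&:=[\rho_{a_1}(y_0),y_0]_t, & y_2&:=\rho_{a_2}(y_1).
  \end{align*}
  By equivariance $y_2=g(rs)^{-1}H_{r,s}(x,t)$, so the move replaces the pair
  $(a_0,y_0)$ by $(a_2,y_2)$. Both $d(a_0,a_1)=\|s\|$ and $d(a_1,a_2)=\|r\|$ are at
  most $\beta/2$. Hence $d(a_1,y_1)\le d(a_1,y_0)\le R+\beta/2$ and
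  $d(a_2,y_1)\le R+\beta$, which gives $d(y_0,y_1)\le\beta/2$ and
  $d(y_1,y_2)\le\beta$. Thus
  \[
    (a_0,y_0),\quad(a_1,y_0),\quad(a_1,y_1),\quad(a_2,y_1),\quad(a_2,y_2)
  \]
  is a chain of four steps. Whenever one of these steps changes the second entry,
  both of its pairs $(a,y)$ satisfy $d(a,y)\ge R$.

  Now $(g',x')$ is reached from $(g,x)$ by $2|S|$ moves, taken alternately
  forwards and backwards. This proves~\ref{steps:chain}. If some step of the
  resulting chain changes the second entry, the first such step starts at a pair
  $(a,gx)$ with $d(a,go)\le C$ and $d(a,gx)\ge R$. Then
  $d(o,x)=d(go,gx)\ge R-C$. This proves~\ref{steps:short}.
\end{proof}

\subsection{Steps and limits}

\begin{proposition}\label{prop:stable}
  Let $z\in Z$, and let $(a_k,y_k)$ be a sequence in $X\times X$ with
  \begin{equation}\label{eq:lopsided}
    [a_k,y_k]\to z,\qquad d(o,y_k)\to\infty,\qquad
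    \frac{d(o,y_k)}{d(a_k,y_k)}\to0 .
  \end{equation}
  If $(a'_k,y'_k)$ and $(a_k,y_k)$ differ by a step for every $k$, then the
  sequence $(a'_k,y'_k)$ also satisfies~\eqref{eq:lopsided}, with the same $z$.
\end{proposition}

\begin{proof}
  The last two conditions survive bounded changes of $a_k$ and $y_k$. Put
  $\sigma_k:=[a_k,y_k]$ and $\sigma'_k:=[a'_k,y'_k]$, and fix $q\in X$. The
  sequence $d(q,\sigma_k)$ is bounded, and by~\eqref{eq:convex} so is
  $d(q,\sigma'_k)$.

  Let $u_k$ be the point of $\sigma_k$ nearest to $q$. The $u_k$ stay in a bounded
  set, so $d(u_k,y_k)\to\infty$ and $\e_k:=d(u_k,y_k)/d(a_k,y_k)\to0$. For a step
  of type~\ref{step:a}, the point $[y_k,a'_k]_{\e_k}\in\sigma'_k$ is within
  $\e_k\beta$ of $u_k=[y_k,a_k]_{\e_k}$, by~\eqref{eq:convex}. For a step of
  type~\ref{step:y}, we have $u_k\in\sigma'_k$ as soon as $d(u_k,y_k)\ge\beta$.
  Hence
  \[
    \limsup_{k\to\infty}\bigl(d(q,\sigma'_k)-d(q,\sigma_k)\bigr)\le0 .
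  \]
  This argument used only the boundedness of $d(q,\sigma_k)$ and the last two
  conditions in~\eqref{eq:lopsided}. It therefore applies with the two sequences
  interchanged, and $d(q,\sigma'_k)\to d(q,z)$ follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We verify Definition~\ref{def:tr} with $N:=20n+9$. The space $B$ will be a large
ball, with the homotopy action of Definition~\ref{def:action}.

\subsection{Balls are controlled $n$-dominated}

\begin{lemma}\label{lem:ball}
  For every $R>0$ the ball $B:=\oB_R(o)$ is compact, contractible and controlled
  $n$-dominated.
\end{lemma}

\begin{proof}
  The ball is compact and contracts along geodesics to $o$. Given $\e>0$, choose a
  finite cover of $B$ of dimension $\le n$ by non-empty relatively open sets of
  diameter $\le\e$. A partition of unity gives a map $i\colon B\to Q$ to its nerve.
  Define $f\colon Q\to B$ on vertices by choosing a point $f(U)\in U$. Extend $f$
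  over the simplices by induction on their dimension: send the barycenter to the
  image of one of the vertices, and send the straight segments from the boundary
  to the barycenter to geodesics. Then $f$ maps each simplex into any convex set
  that contains the images of its vertices. The vertices of the smallest simplex
  containing $i(x)$ are sets containing $x$, so $f(i(x))\in\oB_\e(x)$. Thus the
  homotopy $(x,t)\mapsto[f(i(x)),x]_t$ has tracks of diameter $\le\e$.
\end{proof}

\subsection{The cover}
Let $S$ be given, let $C$ be as in~\eqref{eq:constants}, and let $\calw$ be the
collection from Theorem~\ref{thm:cover} for $\lambda:=C+D$. For an integer
$k\ge1$ take $R:=k^2$ and $B^k:=\oB_{k^2}(o)$. We write $S_k(\omega)$ for
$S^{|S|}_{\varphi,H}(\omega)\subseteq G\times B^k$. Define continuous $G$-maps
$\kappa_k,\iota_k\colon G\times B^k\to T$ by
\[
  \kappa_k(g,x):=\bigl(\{gx\},gx\bigr),\qquad
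  \iota_k(g,x):=\bigl([go,gx],[go,gx]_{1-1/k}\bigr).
\]
Let $\calu_k$ consist of the non-empty sets among $\kappa_k^{-1}(W)$ and
$\iota_k^{-1}(W)$, for $W\in\calw$. A non-empty preimage of a $\VCyc$-subset under
a $G$-map is a $\VCyc$-subset. So $\calu_k$ is a $G$-invariant collection of open
$\VCyc$-subsets with finitely many orbits, and
\[
  \dim\calu_k\le2(10n+5)-1=N .
\]
In view of Lemma~\ref{lem:ball}, it remains to prove that $\calu_k$ is $S$-long for
some $k$.

\subsection{Short segments}
Let $\omega=(g,x)\in G\times B^k$ with $d(o,x)<k^2-C$. By
Proposition~\ref{prop:steps}\,\ref{steps:short}, the map $\kappa_k$ is constant on
$S_k(\omega)$. Its value $(\{gx\},gx)$ lies in a member of $\calw$. Indeed, by
$G$-invariance we may assume $gx\in\oB_D(o)$, and then
Theorem~\ref{thm:cover}\,\ref{cover:long} applies to $z=\{gx\}\in K$. Hence
$S_k(\omega)$ lies in a member of $\calu_k$.

\subsection{Long segments}
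We claim that for all sufficiently large $k$ and all $\omega=(g,x)\in G\times B^k$
with $d(o,x)\ge k^2-C$, the set $\iota_k(S_k(\omega))$ lies in a member of $\calw$.

Suppose that for infinitely many $k$ there is a counterexample
$\omega_k=(g_k,x_k)$. Put $a_k:=g_ko$ and $y_k:=g_kx_k$, and write
$\iota_k(\omega_k)=([a_k,y_k],p_k)$. After translating $\omega_k$ by an element of
$G$ we may assume $d(o,p_k)\le D$. The length $l_k:=d(a_k,y_k)$ is at least
$k^2-C$, so
\[
  d(p_k,a_k)=(1-1/k)\,l_k\to\infty,\qquad
  d(p_k,y_k)=l_k/k\to\infty,\qquad
  \frac{d(p_k,y_k)}{l_k}\to0 .
\]
Parametrize $[a_k,y_k]$ by arc length with $p_k$ at time $0$. By the
Arzel\`a--Ascoli theorem and Lemma~\ref{lem:limit}, after passing to a subsequence
the segments $[a_k,y_k]$ converge in $Z$ to a line $z\in K$. Since
$d(o,p_k)\le D$, the sequence $(a_k,y_k)$ satisfies~\eqref{eq:lopsided}.

Choose $W$ and $V$ for this $z$ as in Theorem~\ref{thm:cover}\,\ref{cover:long}. As
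$\omega_k$ is a counterexample, there is $\omega'_k\in S_k(\omega_k)$ with
\[
  \iota_k(\omega'_k)=:(\sigma'_k,p'_k)\notin W .
\]
By Proposition~\ref{prop:steps}\,\ref{steps:chain}, the pair of endpoints of
$\sigma'_k$ is joined to $(a_k,y_k)$ by $8|S|$ steps. Applying
Proposition~\ref{prop:stable} this many times gives $\sigma'_k\to z$, so
$\sigma'_k\in V$ for large $k$. Each endpoint has moved by at most $C$,
so~\eqref{eq:convex} gives $d(p_k,p'_k)\le C$ and hence
$d(o,p'_k)\le C+D=\lambda$. Thus $(\sigma'_k,p'_k)\in W$ for large $k$. This
contradiction proves the claim.

Together with the case of short segments, the claim shows that $\calu_k$ is
$S$-long, and in particular a cover, for all large $k$. The Main Theorem
follows.\qed

\begin{thebibliography}{10}

\bibitem{Bartels-coarse}
A.~Bartels,
\emph{Coarse flow spaces for relatively hyperbolic groups},
Compos. Math. \textbf{153} (2017), 745--779.

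\bibitem{BL-Borel}
A.~Bartels and W.~L\"uck,
\emph{The Borel Conjecture for hyperbolic and $\CAT(0)$-groups},
Ann. of Math. (2) \textbf{175} (2012), 631--689.

\bibitem{BL-flow}
A.~Bartels and W.~L\"uck,
\emph{Geodesic flow for $\CAT(0)$-groups},
Geom. Topol. \textbf{16} (2012), 1345--1391.

\bibitem{BLR}
A.~Bartels, W.~L\"uck and H.~Reich,
\emph{Equivariant covers for hyperbolic groups},
Geom. Topol. \textbf{12} (2008), 1799--1882.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Engelking}
R.~Engelking,
\emph{Dimension theory},
North-Holland, 1978.

\bibitem{Farley}
D.~Farley,
\emph{Constructions of $E_{\mathcal{VC}}$ and $E_{\mathcal{FBC}}$ for groups
acting on $\CAT(0)$ spaces},
arXiv:0902.1355.

\bibitem{FJ}
F.~T. Farrell and L.~E. Jones,
\emph{Topological rigidity for compact non-positively curved manifolds},
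Proc. Sympos. Pure Math. \textbf{54}, Part~3, Amer. Math. Soc., 1993, 229--274.

\bibitem{KR-covers}
D.~Kasprowski and H.~R\"uping,
\emph{Long and thin covers for flow spaces},
Groups Geom. Dyn. \textbf{11} (2017), 1201--1229.

\bibitem{KR-revisited}
D.~Kasprowski and H.~R\"uping,
\emph{The Farrell--Jones conjecture for hyperbolic and $\CAT(0)$-groups
revisited},
arXiv:1509.03748.

\bibitem{Wijsman}
R.~A. Wijsman,
\emph{Convergence of sequences of convex sets, cones and functions.~II},
Trans. Amer. Math. Soc. \textbf{123} (1966), 32--45.

\end{thebibliography}

\end{document}
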